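\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\HR}{H_{\mathbb R}}
\newcommand{\Hh}{\hat H_{\mathbb R}}
\newcommand{\ZR}{Z(\gamma)_{\mathbb R}}
\newcommand{\Zh}{\hat Z(\gamma)_{\mathbb R}}
\newcommand{\G}{\tilde G}
\newcommand{\cell}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\title[Toda lattice and real toric varieties]
{Toda lattice and real toric varieties, one wall at a time}
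\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casian and Kodama completed the split Cartan subgroup of a real split
semisimple group to a compact manifold, described its cells and its
integral homology by colored Dynkin diagrams, and identified it with the
compactified isospectral manifold of the indefinite Toda lattice. We give
a short proof of these results from the Bruhat decomposition and
elementary facts on Weyl chambers. The main step is to show that the flag
attached to a Jacobi element lies in every Weyl translate of the big cell.
By a computation in $SL(2)$, if it lies in one translate then it lies in
the adjacent ones. The same computation exhibits the closure of its torus
orbit as a polynomial graph in each translate.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a compact manifold which can be reached from
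two sides. It compactifies a level set of the indefinite Toda lattice, and
it joins together the components of a split Cartan subgroup. Casian and
Kodama \cite{CK} proved that the two constructions agree and described the
topology of the result. Our purpose is to give a simpler proof of their
theorems. We recall the Toda side first.

Let $\g$ be a real split semisimple Lie algebra of rank $l$, with split
Cartan subalgebra $\h$, simple roots $\Pi=\{\alpha_1,\dots,\alpha_l\}$ and
Chevalley generators $h_{\alpha_i},e_{\pm\alpha_i}$. A \emph{Jacobi
element} of $\g$ is one of the form
\[
X=\sum_{i=1}^l\left(a_ih_{\alpha_i}+b_ie_{-\alpha_i}+e_{\alpha_i}\right),
\qquad a_i\in\R,\quad b_i\in\R^\times .
\]
The Toda lattice is the equation $dX/dt=[P,X]$ with
$P=-\sum_i b_ie_{-\alpha_i}$. It preserves the Chevalley invariants of
$X$. For $\gamma\in\R^l$, let $\ZR$ be the set of Jacobi elements which
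have invariants $\gamma$ and are ad-diagonalizable over $\R$. When some
$b_i$ is negative, solutions may blow up in finite time. For
$\mathfrak{sl}(l+1,\R)$, Kodama and Ye \cite{KY} glued the components of
$\ZR$ through the blow-ups to obtain a closed manifold.

For general $\g$ one uses the flag manifold. Let $\G$ be the group of real
points of the adjoint group, $\HR\cong(\R^\times)^l$ its split Cartan
subgroup, $B$ the Borel subgroup and $\bar NB$ the big cell. Fix
$y\in\ZR$, let $\G^y$ be its centralizer, and put
$\G^y_*=\G^y\cap\bar NB$. Kostant's map \cite[Theorem 2.4]{Ko} identifies
$\G^y_*$ with $\ZR$, and the compactified level set of \cite{CK} is
\begin{equation}\label{eq:Zhat}
\Zh=\text{the closure of }\G^y_*B/B\text{ in }\G/B .
\end{equation}
On the other side, \cite{CK} constructs a space $\Hh$ by adjoining to
$\HR$ the Cartan subgroups of the adjoint groups of Levi factors
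(Definition \ref{def:Hhat} below).

The link between the two sides is that $\Zh$ is a translate of the closure
of a \emph{generic} $\HR$-orbit. Here a point of $\G/B$ is called generic
if it lies in $w\bar NB/B$ for every $w$ in the Weyl group $W$. In
\cite{CK} this genericity is quoted from Flaschka and Haine
\cite{FH1,FH2}, who treated the complex case. The other work closest to
ours is the following.
\begin{itemize}
\item[a)] Over $\mathbb C$, a generic orbit closure is the toric variety
of the Weyl chambers, by Klyachko \cite{Kl} (see also \cite{FH1,Da}). So
is the standard Hessenberg variety of a regular semisimple element, by De
Mari, Procesi and Shayman \cite[Theorem 11]{DPS}. Abe and Crooks \cite{AC}
relate the latter to the Toda lattice, and our set $\mathcal K$ in
\S\ref{sec:toda} is a real form of their $H_0^\times$.
\item[b)] Leite, Saldanha and Tomei \cite{LST} obtain charts on the
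isospectral manifold of symmetric tridiagonal matrices by conjugating a
diagonal matrix to bidiagonal form. They show with Vandermonde
determinants that a Jacobi matrix lies in every chart. See \cite{MT,M} for
extensions. Formula \eqref{eq:height} below is the same conjugation.
\item[c)] Batyrev and Blume \cite{BB} study the toric variety of the Weyl
chambers through its embedding in a product of projective lines by the
root characters. We borrow this embedding in \S\ref{sec:Hhat}.
\end{itemize}

We use none of these results. Instead we observe that a point of the $w$-th
big cell lies in the $ws_i$-th exactly when its $\alpha_i$-coordinate is
nonzero, and that the condition $b_i\ne0$ makes this coordinate nonzero in
\emph{any} big cell containing the flag of a Jacobi element. Genericity
then spreads from one chamber to all the others. The rank one computation
involved is standard, but we know of no earlier use of it to prove
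genericity in this way. The proof takes place over $\R$. It needs no fans,
moment maps, Pl\"ucker coordinates or geometry of Hessenberg varieties.

\subsection{Main theorems}

The following are Theorems 1.1--1.3 of \cite{CK}. The sets $\DD^k$ of
colored Dynkin diagrams and the complex $\mathcal M_*$ are recalled in
\S\ref{sec:diagrams}.

\begin{thm}\label{thm:cells}
The space $\Hh$ has a regular cell decomposition whose cells of
codimension $k$ are parametrized by $\DD^k$, for $k=0,\dots,l$.
\end{thm}

\begin{thm}\label{thm:homology}
The space $\Hh$ is a compact connected smooth manifold on which $W$ acts
smoothly. There is an isomorphism of $\Z[W]$-modules
$H_*(\Hh,\Z)\cong H_*(\mathcal M_*)$. The manifold is non-orientable
unless every simple factor of $\g$ has type $A_1$.
\end{thm}

\begin{thm}\label{thm:toda}
For every $y\in\ZR$, the set $\Zh$ is a compact smooth submanifold of
$\G/B$ diffeomorphic to $\Hh$. The same is true of the closure of the
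$\HR$-orbit of any generic point.
\end{thm}

The exception in Theorem \ref{thm:homology} is stated in \cite{CK} as
``type $A_1$''. It has to include products of copies of $A_1$, for which
$\Hh$ is a torus. The second sentence of Theorem \ref{thm:toda} is the more
general statement of \cite[\S8]{CK}. There the orbit is also assumed to be
free, which turns out to be automatic.

\subsection{Outline of the paper}

In \S\ref{sec:examples} we illustrate the argument in ranks one and two.
In \S\ref{sec:notation} we list the standard facts that we use, and in
\S\ref{sec:diagrams} we define $\mathcal M_*$.

In \S\ref{sec:Hhat} we realize $\Hh$ as a submanifold of a product of
circles. In \S\ref{sec:cells} we read off its cells and prove Theorems
\ref{thm:cells} and \ref{thm:homology}. The signed diagrams of \cite{CK}
and the case-by-case check of the Coxeter relations are not needed.

In \S\ref{sec:toda}, which is independent of \S\ref{sec:diagrams} and
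\S\ref{sec:cells}, we prove Theorem \ref{thm:toda}. We also recover
Kostant's identification of $\G^y_*$ with $\ZR$.

\section{The examples $\mathfrak{sl}(2,\R)$ and $\mathfrak{sl}(3,\R)$}
\label{sec:examples}

Throughout, $\PP=\R\cup\{\infty\}$ is the real projective line.

For $\mathfrak{sl}(2,\R)$ we have $\HR=\R^\times$ and $\Hh=\PP$, with $W$
acting by $t\mapsto1/t$. The cells are the blue point $1$, the red point
$-1$, and the two arcs $|t|<1$ and $|t|>1$.

For $\mathfrak{sl}(3,\R)$ the three positive root characters identify
$\Hh$ with the closure of $\{(t_1,t_2,t_1t_2)\}$ in $\PP^3$. This surface
is tiled by the six translates of the square $|t_1|,|t_2|\le1$, with
twelve edges and four vertices. The change of chart
$(t_1,t_2)\mapsto(1/t_1,t_1t_2)$ has Jacobian $-1/t_1$, which takes both
signs. Thus $\Hh$ is non-orientable with Euler characteristic $-2$, as
found in \cite{KY}.

To see the wall crossing in this example, let
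\[
u=\begin{pmatrix}1&0&0\\ p&1&0\\ r&q&1\end{pmatrix},\qquad
\mu=\operatorname{diag}(\mu_1,\mu_2,\mu_3).
\]
Exchanging two adjacent rows and computing leading minors, we find that
$u\in s_1\bar NB$ exactly when $p\ne0$, and $u\in s_2\bar NB$ exactly when
$q\neq0$. The subdiagonal entries of $u^{-1}\mu u$ are $(\mu_2-\mu_1)p$
and $(\mu_3-\mu_2)q$. If they are nonzero, both walls can be crossed.

\section{Notation and standard facts}\label{sec:notation}

\begin{notation}
We write $\Delta\supset\Delta_+$ for the roots and the positive roots,
$s_i$ for the simple reflections, and $C_{j,i}=\alpha_j(h_{\alpha_i})$, so
that $s_i\alpha_j=\alpha_j-C_{j,i}\alpha_i$. In addition:
\begin{itemize}
\item $e_\alpha$ is a root vector, $\n$ and $\bar\n$ are the spans of the
positive and of the negative root vectors, and $\mathfrak b=\h+\n$.
\item $\chi_\alpha$ is the root character of $\HR$. These characters
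identify $\HR$ with $\Hom(\Z\Delta,\R^\times)$.
\item $B=\HR\exp\n$, $\bar N=\exp\bar\n$, and $\dot w\in\G$ is a fixed
representative of $w\in W$, with $\dot e=e$.
\item $\Omega=\bar NB/B$ and $\Omega_w=\dot w\Omega$.
\item For $I\subset\Pi$, $\Delta_I$ is the set of roots in the span of
$I$, $W_I$ is its Weyl group, and $P_I=\Delta_+\cup\Delta_I$.
\end{itemize}
\end{notation}

We use the following textbook facts; see \cite[\S\S20--21]{Bo} and
\cite[\S1.12]{Hu}.
\begin{itemize}
\item[(S1)] The compact manifold $\G/B$ is the disjoint union of the sets
$\bar N\dot wB/B$, and $\bar N\dot wB/B\subset\Omega_w$. The map
$\xi\mapsto\exp(\xi)B$ is a diffeomorphism from $\bar\n$ onto the open set
$\Omega$. The set $\bar NB$ is Zariski open: it is defined by
$\tau(g)\ne0$, where $\tau(g)$ is the determinant of
$\Ad(g):\n\to\g/(\h+\bar\n)\cong\n$.
\item[(S2)] An element of $\g$ which is ad-diagonalizable over $\R$ is
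$\G$-conjugate to some $\lambda\in\h$. If no root vanishes on $\lambda$,
the centralizer of $\lambda$ in $\G$ is $\HR$.
\item[(S3)] Each $W$-orbit in $\h$ contains exactly one dominant element.
The stabilizer of that element is generated by the simple reflections
which fix it.
\end{itemize}

\begin{lem}\label{lem:parabolic}
The group $W_I$ preserves $P_I$, and $w\Delta_+\subset P_I$ if and only if
$w\in W_I$.
\end{lem}

\begin{proof}
Take $z\in\h$ with $\alpha_i(z)=0$ for $\alpha_i\in I$ and $\alpha_i(z)=1$
otherwise. Then $P_I=\{\alpha:\alpha(z)\ge0\}$, and the stabilizer of $z$
is $W_I$. The inclusion $w\Delta_+\subset P_I$ says that $w^{-1}z$ is
dominant, which by (S3) means $w^{-1}z=z$.
\end{proof}

\section{Colored Dynkin diagrams and the complex $\mathcal M_*$}
\label{sec:diagrams}

The definitions in this section are those of \cite[\S4]{CK}.

\begin{defn}
A \emph{colored Dynkin diagram} is a pair $D=(S,\eta)$, where
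$S\subset\Pi$ and $\eta$ assigns to each $\alpha_i\in S$ a color
$\eta_i=1$ (blue) or $\eta_i=-1$ (red). Let $\DD(S)$ be the set of diagrams
with a given $S$, and let
\[
\DD^k=\bigsqcup_{|S|=k}\DD(S)\times W/W_S .
\]
\end{defn}

For $\alpha_i\in S$, let $s_iD\in\DD(S)$ have the colors
$\eta_j\eta_i^{C_{j,i}}$, and let $r_i$ be the number of
$\alpha_j\notin S$ with $C_{j,i}$ odd. We let $s_i$ act on the free abelian
group $\Z[\DD(S)]$ by
\begin{equation}\label{eq:action}
D\longmapsto\eta_i^{\,r_i}\,s_iD .
\end{equation}

\begin{defn}
The complex $\mathcal M_*$ has the terms
\[
\mathcal M_{l-k}=\bigoplus_{|S|=k}\Z[W]\otimes_{\Z[W_S]}\Z[\DD(S)]
\]
and the boundary maps
\begin{equation}\label{eq:boundary}
\partial(w\otimes D)=\sum_{p=1}^{l-k}(-1)^{p+1}\,w\otimes(D_p^+-D_p^-).
\end{equation}
Here $D_p^\pm$ is obtained from $D$ by giving the color $\pm1$ to its
$p$-th uncolored vertex.
\end{defn}

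We shall see in \S\ref{sec:cells} that \eqref{eq:action} defines an action
of $W_S$, that $\partial$ is well defined, and that $\partial^2=0$.

\section{The manifold $\Hh$}\label{sec:Hhat}

The split Cartan subgroup of the adjoint group with root system
$w\Delta_I$ is $\Hom(\Z w\Delta_I,\R^\times)$. The definitions of
\cite[\S\S5--7]{CK}, where $I$ is written $\Pi\setminus A$, therefore read
as follows.

\begin{defn}\label{def:Hhat}
The set $\Hh$ consists of the triples $m=(I,wW_I,\chi)$ with $I\subset\Pi$,
$wW_I\in W/W_I$ and $\chi\in\Hom(\Z w\Delta_I,\R^\times)$. The group $W$
acts by $vm=(I,vwW_I,\chi\circ v^{-1})$. Let $U_w$ be the set of triples
whose coset contains $w$. The \emph{chart} $\phi_w:U_w\to\R^l$ is the
bijection $m\mapsto t$ given by
\[
t_i=\chi(w\alpha_i)\ \text{ if }\alpha_i\in I,\qquad
t_i=0\ \text{ if }\alpha_i\notin I .
\]
\end{defn}

The triples with $I=\Pi$ form $\HR$. This set lies in every $U_w$, where it
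is given by $t_1\cdots t_l\ne0$. We extend the root characters from $\HR$
to functions $\chi_\alpha:\Hh\to\PP$ by
\[
\chi_\alpha(I,wW_I,\chi)=
\begin{cases}
\chi(\alpha)&\text{if }\alpha\in w\Delta_I,\\
0&\text{if }\alpha\in wP_I\setminus w\Delta_I,\\
\infty&\text{if }\alpha\notin wP_I .
\end{cases}
\]
By Lemma \ref{lem:parabolic} this is independent of the representative
$w$. Clearly $\chi_\alpha(vm)=\chi_{v^{-1}\alpha}(m)$. For a positive root
$\alpha=\sum n_i\alpha_i$ put $t^\alpha=\prod t_i^{n_i}$, with $0^0=1$. The
definitions give
\begin{equation}\label{eq:monomial}
\chi_{w\alpha}(m)=t^\alpha,\quad\chi_{-w\alpha}(m)=1/t^\alpha
\qquad(m\in U_w,\ t=\phi_w(m),\ \alpha\in\Delta_+).
\end{equation}
Lemma \ref{lem:parabolic} also shows that $w\Delta_+\subset vP_I$ if and
only if $w\in vW_I$. In other words,
\begin{equation}\label{eq:domain}
U_w=\{m:\chi_\alpha(m)\ne\infty\text{ for all }\alpha\in w\Delta_+\}.
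\end{equation}
Finally let $C=\phi_e^{-1}([-1,1]^l)$. By \eqref{eq:monomial} and
\eqref{eq:domain}, with $|\infty|=\infty$,
\begin{equation}\label{eq:cube}
wC=\{m:|\chi_\alpha(m)|\le1\text{ for all }\alpha\in w\Delta_+\}.
\end{equation}

\begin{prop}\label{prop:manifold}
The charts $\phi_w$ make $\Hh$ a compact connected Hausdorff smooth
manifold. The action of $W$ is smooth, $\HR$ is open and dense, and the
cubes $wC$ cover $\Hh$.
\end{prop}

\begin{proof}
Consider $\Phi=(\chi_\alpha)_{\alpha\in\Delta}:\Hh\to\PP^\Delta$. By
\eqref{eq:domain}, $U_w$ is the preimage of an open set. By
\eqref{eq:monomial}, $\Phi$ maps $U_w$ bijectively onto the graph of a
smooth function of the $l$ coordinates indexed by $w\Pi$, and these
coordinates are $\phi_w$. Hence $\Phi$ is a bijection onto an embedded
submanifold for which the $\phi_w$ are charts. The group $W$ acts by
permuting the factors of $\PP^\Delta$. The set $\HR$ is open and dense in
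each of the connected sets $U_w$, so $\Hh$ is connected.

For $h\in\HR$ there is $z\in\h$ with $\alpha(z)=\log|\chi_\alpha(h)|$ for
all $\alpha$. Since $z$ lies in some closed chamber, \eqref{eq:cube} shows
that $h$ lies in some $wC$. Thus the compact set $\bigcup_w wC$ contains a
dense subset, and so equals $\Hh$.
\end{proof}

A point of $U_e$ with $t_i\ne0$ has $\alpha_i\in I$, and so lies in
$U_{s_i}$. For such a point \eqref{eq:monomial} gives
\begin{equation}\label{eq:reflection}
\phi_e(s_im)=\phi_{s_i}(m)=\bigl(t_j\,t_i^{-C_{j,i}}\bigr)_{j=1}^l ,
\qquad t=\phi_e(m).
\end{equation}

\section{The cells of $\Hh$ and its homology}\label{sec:cells}

To a colored Dynkin diagram $D=(S,\eta)$ we attach the open face
\[
\cell D=\phi_e^{-1}\{t:t_i=\eta_i\text{ for }\alpha_i\in S,\
|t_j|<1\text{ for }\alpha_j\notin S\}
\]
of the cube $C$. We orient it by its free coordinates, taken in increasing
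order.

\begin{prop}\label{prop:faces}
Let $D\in\DD(S)$.
\begin{itemize}
\item[a)] For $\alpha_i\in S$, the reflection $s_i$ maps $\cell D$ onto
$\cell{s_iD}$ and multiplies the orientation by $\eta_i^{r_i}$. In
particular \eqref{eq:action} defines an action of $W_S$.
\item[b)] If $\cell D$ meets $wC$, then $w\in W_S$.
\end{itemize}
\end{prop}

\begin{proof}
On $\cell D$ we have $t_i=\eta_i$, so \eqref{eq:reflection} is the diagonal
map $t_j\mapsto\eta_i^{C_{j,i}}t_j$. This proves a), because $W_S$ already
acts on $\Hh$. For $m\in\cell D$, formula \eqref{eq:monomial} gives
$\{\alpha:|\chi_\alpha(m)|\le1\}=P_S$. If $m\in wC$, then
$w\Delta_+\subset P_S$ by \eqref{eq:cube}, and b) follows from Lemma
\ref{lem:parabolic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cells}]
The sets $v\cell D$ cover $\Hh$ by Proposition \ref{prop:manifold}. Suppose
that $v\cell D$ meets $vw\cell{D'}$, where $D\in\DD(S)$. Then $w\in W_S$ by
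b). By a), $w^{-1}\cell D$ is the open face $\cell{w^{-1}D}$ of $C$. As it
meets $\cell{D'}$, we get $D'=w^{-1}D$, and the two sets coincide.

Let $w^\bullet$ be the shortest element of a coset of $W_S$. We have shown
that the sets $w^\bullet\cell D$, for $(D,w^\bullet W_S)$ in
$\DD^0\cup\dots\cup\DD^l$, partition $\Hh$. The closure of each is an
embedded cube of codimension $|S|$, whose boundary is a union of such sets
of lower dimension. This is a finite regular cell decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homology}]
The first assertion is contained in Proposition \ref{prop:manifold}. Send
$w\otimes D$ to the image under $w$ of the oriented cell $\cell D$. By
Proposition \ref{prop:faces} a), this defines a $W$-equivariant map from
$\mathcal M_*$ to the cellular chains. It takes the basis
$w^\bullet\otimes D$ bijectively to the oriented cells, so it is an
isomorphism. The cellular boundary commutes with $W$, and on the faces of
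$C$ it is the usual boundary of a cube. It is therefore given by
\eqref{eq:boundary}. Thus $\mathcal M_*$ is the cellular chain complex of
$\Hh$, as a complex of $\Z[W]$-modules.

If the Dynkin diagram has no edge, then $\Delta_+=\Pi$ and $\Hh$ is the
torus $\PP^l$. Otherwise some vertex $i$ has exactly one neighbor $j$, with
$C_{j,i}=-1$. Indeed, in a component of rank two one of the two off-diagonal
Cartan integers is $-1$, while a larger component has at least two terminal
edges and at most one multiple edge. For this $i$, the change of chart
\eqref{eq:reflection} has Jacobian $-t_i^{-2}\cdot t_i$, which takes both
signs. Since $U_e$ and $U_{s_i}$ are connected, $\Hh$ is not orientable.
\end{proof}

\section{Jacobi elements and generic orbits}\label{sec:toda}

\subsection{Crossing a wall}

By (S1), the open sets $\Omega_w$ cover $\G/B$, and the formula
\[
x=\dot w\exp\Bigl(\sum_{\alpha\in\Delta_+}c^w_\alpha(x)\,e_{-\alpha}\Bigr)B
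\]
defines global coordinates $c^w_\alpha$ on $\Omega_w$.

\begin{lem}\label{lem:wall}
A point $x\in\Omega_w$ lies in $\Omega_{ws_i}$ if and only if
$c^w_{\alpha_i}(x)\ne0$.
\end{lem}

\begin{proof}
After translating by $\dot w^{-1}$ we may assume $w=e$. Let $\mathfrak m$
be the span of the $e_{-\alpha}$ with $\alpha\in\Delta_+\setminus
\{\alpha_i\}$. It is an ideal of codimension one in $\bar\n$, so
\[
x=u\exp(ce_{-\alpha_i})B\qquad\text{with }u\in\exp\mathfrak m,\quad
c=c^e_{\alpha_i}(x).
\]
Since $\dot s_i$ normalizes $\mathfrak m$, the element $u$ preserves
$\Omega_{s_i}$. We may therefore assume $u=e$. If $c=0$, then $x=B$, which
is not in $\Omega_{s_i}$ because $\dot s_i^{-1}B\notin\Omega$ by (S1). If
$c\ne0$, the identity
\[
\begin{pmatrix}1&0\\c&1\end{pmatrix}=
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}1&0\\-c^{-1}&1\end{pmatrix}
\begin{pmatrix}c&1\\0&c^{-1}\end{pmatrix}
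\]
in the copy of $SL(2,\R)$ attached to $\alpha_i$ shows that
$x\in\Omega_{s_i}$.
\end{proof}

All Jacobi elements belong to the set
\[
\mathcal K=\mathfrak b+\sum_{i=1}^l\R^\times e_{-\alpha_i}.
\]
This set is stable under $\Ad(B)$, since $B$ acts on $e_{-\alpha_i}$ by a
character modulo $\mathfrak b$.

\begin{prop}\label{prop:generic}
Suppose that $\lambda\in\h$, $g\in\G$ and
$\Ad(g^{-1})\lambda\in\mathcal K$. Then $gB$ is generic, and no root
vanishes on $\lambda$.
\end{prop}

\begin{proof}
Let $w$ be any element with $gB\in\Omega_w$, and write
$g=\dot w\exp(\xi)b$ with $\xi\in\bar\n$ and $b\in B$. Put
$\mu=w^{-1}\lambda$. Then $\Ad(\exp(-\xi))\mu=\Ad(b)\Ad(g^{-1})\lambda$ lies
in $\mathcal K$. Expanding the exponential gives
\begin{equation}\label{eq:height}
\Ad(\exp(-\xi))\mu\equiv
\mu-\sum_{i=1}^l\alpha_i(\mu)\,c^w_{\alpha_i}(gB)\,e_{-\alpha_i}
\pmod{[\bar\n,\bar\n]}.
\end{equation}
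Hence $\alpha_i(\mu)\ne0$ and $c^w_{\alpha_i}(gB)\ne0$ for every $i$. By
Lemma \ref{lem:wall}, $gB\in\Omega_{ws_i}$ for every $i$.

The set $\{w:gB\in\Omega_w\}$ is thus nonempty and stable under right
multiplication by the simple reflections. So it is all of $W$. It follows
that $(w\alpha_i)(\lambda)\ne0$ for all $w$ and $i$, and every root has the
form $w\alpha_i$.
\end{proof}

\subsection{The closure of a generic orbit}

As in \cite[\S8]{CK}, we write the orbit by monomials in each big cell.
Lemma \ref{lem:wall} shows that the result is a graph.

\begin{prop}\label{prop:orbit}
Let $x\in\G/B$ be generic. Then $Y=\overline{\HR x}$ is a compact
submanifold of $\G/B$, and $h\mapsto h^{-1}x$ extends to a diffeomorphism
$\Hh\to Y$. In particular the orbit $\HR x$ is free and is open in $Y$.
\end{prop}

\begin{proof}
For $h\in\HR$ we have
$c^w_\alpha(h^{-1}x)=c^w_\alpha(x)\chi_{w\alpha}(h)$. By
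\eqref{eq:monomial}, the map $h\mapsto h^{-1}x$ extends to the map
$F_w:U_w\to\Omega_w$ given by
\[
c^w_\alpha(F_w(m))=c^w_\alpha(x)\,t^\alpha,\qquad t=\phi_w(m).
\]
By Lemma \ref{lem:wall}, all the constants $c^w_{\alpha_i}(x)$ are nonzero.
So $F_w$ is a diffeomorphism onto the graph of a polynomial function of the
coordinates $c^w_{\alpha_1},\dots,c^w_{\alpha_l}$. This graph is closed in
$\Omega_w$ and contains $\HR x$ as a dense subset, so it equals
$Y\cap\Omega_w$. Thus the compact set $Y$ is a submanifold.

The maps $F_w$ all agree on the dense set $\HR$, and their inverses all
agree on the dense set $\HR x$. As $Y$ and $\Hh$ are Hausdorff, both
families agree on all overlaps. They glue to mutually inverse smooth maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toda}]
The second assertion is Proposition \ref{prop:orbit}. For the first, use
(S2) to write $y=\Ad(g^{-1})\lambda$ with $\lambda\in\h$. By Proposition
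\ref{prop:generic} and (S2), the point $x=gB$ is generic and
$\G^y=g^{-1}\HR g$. The function $h\mapsto\tau(g^{-1}hg)$ is a Laurent
polynomial on $\HR=(\R^\times)^l$ which equals $1$ at the identity. Its
zero set is nowhere dense, so $\G^y_*$ is dense in $\G^y$. Therefore
\eqref{eq:Zhat} becomes
\[
\Zh=\overline{\G^yB/B}=g^{-1}\,\overline{\HR x},
\]
and Proposition \ref{prop:orbit} applies.
\end{proof}

\subsection{Kostant's map}

The main theorems are now proved. We add that Proposition
\ref{prop:generic} also yields the case of \cite[Theorem 2.4]{Ko} which
makes $\Zh$ a compactification of $\ZR$. For $d=nb\in\G^y_*$, with
$n\in\bar N$ and $b\in B$, Kostant's map is
$\beta^y(d)=\Ad(n^{-1})y=\Ad(b)y$.

\begin{prop}
The map $\beta^y$ is a bijection from $\G^y_*$ onto $\ZR$, and
$\beta^y(d)\mapsto dB$ is a diffeomorphism from $\ZR$ onto a dense open
subset of $\Zh$.
\end{prop}

\begin{proof}
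The Jacobi elements form the intersection of the $B$-stable set
$\mathcal K$ with the $\bar N$-stable set $\sum_ie_{\alpha_i}+\h+\bar\n$. So
$\beta^y$ takes values in $\ZR$.

Conversely let $X\in\ZR$. The Chevalley invariants separate the $W$-orbits
in $\h$, so $X$ and $y$ are conjugate to the same $\lambda\in\h$. By the
proof of Proposition \ref{prop:generic} with $w=e$, each is $B$-conjugate to
an element of
\[
(\lambda+\bar\n)\cap\mathcal K=\lambda+\sum_i\R^\times e_{-\alpha_i},
\]
and this set is a single $\HR$-orbit. Hence $X=\Ad(b)y$ for some $b\in B$.
Exchanging the positive and negative roots gives $X=\Ad(n^{-1}h)y$ with
$n\in\bar N$ and $h\in\HR$. The coefficients of the $e_{\alpha_i}$ force
$h=e$. Then $nb\in\G^y_*$ and $\beta^y(nb)=X$.

Finally, $y$ is regular semisimple, so no nontrivial unipotent element fixes
it. Orbits of a unipotent group on an affine variety are closed
\cite[4.10]{Bo}. Hence $nB\mapsto\Ad(n^{-1})y$ is a closed embedding of
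$\Omega$ in $\g$. By the above, it maps $\Omega\cap\G^yB/B$ onto $\ZR$. This
set is open and dense in $\Zh$, and $d\mapsto dB$ identifies $\G^y_*$ with
it, by Proposition \ref{prop:orbit} and the proof of Theorem
\ref{thm:toda}.
\end{proof}

\end{document}
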